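# Mass Limits of White Dwarfs in Matter–Curvature Coupled Gravity: Analytic Bounds and Stable Stars above $3\,M_\odot$

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the mass limit of white dwarfs in $f(\mathcal R,\mathcal L_m)=\mathcal R/16\pi+F(\mathcal L_m)$ and $f(\mathcal R,\mathcal L_m,\mathcal T)=\mathcal R+\alpha\mathcal L_m\mathcal T$ gravity, with $\mathcal L_m=p$ and the Chandrasekhar equation of state. Priyobarta et al. recently obtained masses up to $2.08\,M_\odot$ from a square-root exponential $F$. We show that this increase disappears once Newton's constant is fixed at its measured value. With the opposite sign of the coupling, however, the same model has a causal, radially stable sequence that exceeds $3.3\,M_\odot$ below the electron-capture threshold. We then optimize over all functions $F$ that reproduce general relativity below a density $\rho_0$. The resulting mass limit equals the mass of one explicit reference star to within $4.4\%$. For $\rho_0=1.96\times10^9\,\mathrm{g\,cm^{-3}}$, no coupling supports more than $5.79\,M_\odot$, and an explicit coupling supports a causal, radially stable star of more than $5.19\,M_\odot$. We also obtain parameter-independent ceilings of $3.07\,M_\odot$ for the quadratic model and $2.05\,M_\odot$ for the $\alpha\mathcal L_m\mathcal T$ model. The upper bounds assume a real sound speed. All results are derived analytically from the full relativistic equations.

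**Keywords:** White dwarfs, $f(\mathcal R,\mathcal L_m)$ gravity, $f(\mathcal R,\mathcal L_m,\mathcal T)$ gravity, Chandrasekhar limit, Causality, Radial stability.

## 1. Introduction

In general relativity (GR), electron degeneracy pressure cannot support a cold, static white dwarf (WD) heavier than about $1.4\,M_\odot$ (Chandrasekhar 1931, 1939). Several over-luminous type Ia supernovae have nevertheless been attributed to progenitors above $2\,M_\odot$ (Howell et al. 2006; Scalzo et al. 2010). This has motivated studies of WDs in modified gravity. Large masses have been reported, for example, in theories with an additional scalar degree of freedom (Das & Mukhopadhyay 2015; Wei & Yu 2021).

Another possibility is to change how matter enters the action, as in $f(\mathcal R,\mathcal L_m)$ gravity (Harko & Lobo 2010) and $f(\mathcal R,\mathcal L_m,\mathcal T)$ gravity (Haghani & Harko 2021). Lobato et al. (2022) found super-Chandrasekhar WDs for a coupling proportional to $\mathcal R\mathcal L_m$. Otoniel et al. (2025) studied the coupling $\alpha\mathcal L_m\mathcal T$, and for some values of $\alpha$ found sequences without a mass turning point.

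The closest earlier work is that of Priyobarta et al. (2026, hereafter P26). They integrated three models numerically and reported $1.52\,M_\odot$ for a quadratic coupling, $1.537\,M_\odot$ for $\alpha\mathcal L_m\mathcal T$, and $2.08\,M_\odot$ for a square-root exponential coupling. The first two values occur far above the electron-capture threshold, and all three refer to selected parameter values. P26 left dynamical stability open.

In this article we keep their field equations and equation of state (EoS), and prove three results.

1. The quadratic and $\alpha\mathcal L_m\mathcal T$ models have mass ceilings that hold for every coupling strength. The branch of the exponential model used to obtain $2.08\,M_\odot$ never exceeds the Chandrasekhar mass once Newton's constant is calibrated (Theorem 1).
2. The other branch of the exponential model contains causal, radially stable WDs above $3.3\,M_\odot$, with central densities below the capture threshold (Theorem 2).
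3. Over all couplings $F$ that agree with GR below a given density, the largest mass is determined to within $4.4\%$ (Theorem 3).

Two ingredients are established ideas. The rewriting of these theories as GR with modified matter is discussed by Fisher & Carlson (2019) and Akarsu et al. (2024). The division into a known envelope and a maximally stiff core comes from neutron-star mass bounds (Rhoades & Ruffini 1974; Hartle 1978). The constraint here is different. The coupling can change the effective density and pressure, but it cannot change the enthalpy, and electron capture caps the central enthalpy. We are not aware of earlier analytic bounds of this kind for these models.

Section 2 gives the field equations. Section 3 establishes two lemmas on hydrostatic equilibrium, and Section 4 collects properties of the EoS. The mass bounds are derived in Section 5 and stability in Section 6. Section 7 concludes. We set $G=c=1$, where $G$ is the measured constant. Every number we derive comes from a closed-form expression.

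## 2. Mathematical Formalism

### 2.1. The $f(\mathcal R,\mathcal L_m)$ gravity

Let $f=\mathcal R/(16\pi G_b)+F(\mathcal L_m)$, where $G_b$ is a bare constant. We take $F$ to be $C^1$, and piecewise $C^2$ for positive argument, with $F(0)=0$ and $F'(0)>0$. For a perfect fluid with $\mathcal L_m=p$, the field equations of Harko & Lobo (2010) are

$$G_{\mu\nu}=8\pi G_b\big[F'(p)(\rho+p)u_\mu u_\nu+F(p)g_{\mu\nu}\big].\tag{1}$$

An experiment at low pressure measures $G=G_bF'(0)$. We therefore divide $F$ by $F'(0)$, so that $F'(0)=1$ and $G_b=G=1$. Equation (1) is then Einstein's equation for a fluid with

$$P=bp,\qquad \varepsilon=a\rho+(a-b)p,\qquad a:=F'(p),\quad b:=F(p)/p.\tag{2}$$

In this normalization, the two functions used by P26 are

$$F=p+\sigma p^2\qquad\text{and}\qquad F=p\,\frac{1-\gamma e^{-x}}{1-\gamma},\quad x=\sqrt{\beta p},\quad\gamma<1.\tag{3}$$

### 2.2. The $f(\mathcal R,\mathcal L_m,\mathcal T)$ gravity

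For $f=\mathcal R+\alpha\mathcal L_m\mathcal T$ with $\mathcal L_m=p$, we use the structure equations of P26 and Otoniel et al. (2025). Put $w=p/\rho$ and $t=\alpha\rho/16\pi$. These equations are those of GR with

$$\varepsilon=\rho\,[1-t(1-5w-2w^2)],\qquad P=p\,[1-t(1-3w)].\tag{4}$$

### 2.3. Compact stellar models

The metric is $ds^2=-e^{\xi}dt^2+e^{\lambda}dr^2+r^2d\Omega^2$, with $e^{-\lambda}=1-2m/r$. The exterior is Schwarzschild, with gravitational mass $M=m(R)$.

We call a star **admissible** if $d\varepsilon/d\rho>0$ and $dP/d\rho>0$ for $0<\rho\le\rho_c$. It is **causal** if also $dP/d\varepsilon\le1$. The squared sound speed of the field equations is $dP/d\varepsilon$, so admissibility keeps that speed real and finite.

Let $\Gamma_e=d\ln p/d\ln\rho$. Differentiating (2) gives

$$\frac{d\varepsilon}{dp}=\frac{a(\rho+p)}{p}D,\qquad D:=\frac1{(1+w)\Gamma_e}+\frac{p}{a}\frac{da}{dp}.\tag{5}$$

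Admissibility in $f(\mathcal R,\mathcal L_m)$ gravity therefore means $a>0$ and $D>0$. Moreover,

$$\frac{dP}{d\varepsilon}=\frac{w}{(1+w)D},\qquad \Gamma:=\frac{\varepsilon+P}{P}\frac{dP}{d\varepsilon}=\frac{a}{bD}.\tag{6}$$

Equation (2) also shows that the logarithmic enthalpy does not depend on $F$:

$$h:=\int_0^P\frac{dP}{\varepsilon+P}=\int_0^p\frac{dp}{\rho+p}.\tag{7}$$

## 3. Hydrostatic Equilibrium Equations

In all the models, the modified Tolman–Oppenheimer–Volkoff equations take the form

$$\frac{dm}{dr}=4\pi r^2\varepsilon,\qquad \frac{dP}{dr}=-\mathcal G\,\frac{\varepsilon m}{r^2},\tag{8}$$

$$\mathcal G=\frac{(1+P/\varepsilon)(1+4\pi r^3P/m)}{1-2m/r}.\tag{9}$$

An admissible star has $\mathcal G\ge1$. Newtonian gravity corresponds to $\mathcal G=1$.

**Lemma 1.** *An admissible solution in $f(\mathcal R,\mathcal L_m)$ gravity with central enthalpy $h_c<1/4$ satisfies*

$$\frac mr\le2(h_c-h),\qquad \mathcal G\le\frac1{1-4h_c}.\tag{10}$$

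*For the Chandrasekhar EoS it has finite radius.*

*Proof.* Since $\varepsilon$ decreases outward, so does $m/r^3$, and $m\ge4\pi\varepsilon r^3/3$. Equations (7)–(9) give $-dh/dr\ge m/r^2$. Integrating from the center gives $h_c-h\ge m/2r$.

Next, $dP=(\varepsilon+P)\,dh$ with $\varepsilon+P$ increasing in $h$, so $P/\varepsilon\le h/(1-h)$. The numerator of (9) is therefore at most

$$\frac{1+2h}{(1-h)^2}\le\frac1{1-4h}.$$

The denominator is at least $1-4(h_c-h)$. This proves (10).

The Chandrasekhar EoS has $\rho\propto h^{3/2}$ to leading order near $h=0$. Hence $\varepsilon\ge Ch^{3/2}$ throughout the star for some $C>0$. If $h$ stayed positive for all $r$, integration to infinity would give $h\ge m/r\ge\frac{4\pi}3Ch^{3/2}r^2$. Then $h=O(r^{-4})$, which contradicts $h\ge m/r$. ∎

To compare stars, call any finite-radius solution of (8) with a regular center a *configuration*, allowing $\mathcal G$ to be any bounded, positive, continuous function. Define

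$$y=8\pi r^4P,\qquad \kappa(P)=P^{3/4}/\varepsilon,\qquad c_0=8(8\pi)^{-1/4}.$$

With $m$ as the independent variable, (8) becomes

$$\frac{dy}{dm}=c_0\kappa(P)\,y^{1/4}-2\mathcal Gm,\qquad \frac{d\ln P}{dm}=-\frac{2\mathcal Gm}{y}.\tag{11}$$

We use two scalings, both at fixed central pressure. Replacing $\varepsilon(P)$ by $\varepsilon(P)/\ell$ sends $(r,m,\kappa)$ to $(\ell r,\ell^2m,\ell\kappa)$. For constant $\mathcal G$, the mass is proportional to $\mathcal G^{-3/2}$.

**Lemma 2.** *Let two configurations, labeled $-$ and $+$, satisfy $\inf\mathcal G_-\ge\sup\mathcal G_+$. Regard $P$ and $r$ as functions of $m$, and assume one of the following:*

*(a) $m_0=0$ and $P_-(0)\le P_+(0)$;*

*(b) $0<m_0<\min(M_-,M_+)$, the density $\varepsilon_+$ is constant on $[0,m_0]$, and $P_-\le P_+$ and $r_-\le r_+$ at $m_0$.*

*Suppose also that $\kappa_-(P)\le\kappa_+(\tilde P)$ whenever $0<P\le P_-(m_0)$ and $P\le\tilde P\le P_+(0)$. Then $M_-\le M_+$.*

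*Proof.* We use the standard first-crossing argument for cooperative differential systems. Rescale the $+$ configuration by $\ell>1$. The inequality between the $\kappa$'s becomes strict, and $P_+(m_0)$ does not decrease.

Now $y_+>y_-$ immediately beyond $m_0$. In case (a) this follows from the central behavior $y\sim(3c_0\kappa m/4)^{4/3}$. In case (b) it follows because $r_+(m_0)$ has been multiplied by $\ell^{1/3}$.

While $y_+>y_-$, the second equation in (11) shows that $P_+/P_-$ increases, so $P_+\ge P_-$. Suppose the rescaled configuration had mass less than $M_-$. Since $y_+$ vanishes at its surface, there would be a first $m>m_0$ at which $y_+=y_->0$. At that point

$$\frac{d(y_+-y_-)}{dm}=c_0(\kappa_+-\kappa_-)y^{1/4}+2(\mathcal G_--\mathcal G_+)m>0,$$

which is impossible at a first zero. Thus $M_-\le\ell^2M_+$, with $M_+$ the original mass. Let $\ell\to1$. ∎

## 4. Equation of State

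Let $X$ be the Fermi momentum in units of $m_ec$, and put $Y=\sqrt{1+X^2}$. The EoS used by P26, with $\mu_e=2$, is

$$\rho=BX^3,\qquad p=B\delta\,I(X),\qquad I(X)=\int_0^X\frac{s^4\,ds}{\sqrt{1+s^2}},\tag{12}$$

where $B=1.962\times10^6\,\mathrm{g\,cm^{-3}}$ and $\delta=m_e/2m_p=2.723\times10^{-4}$.

For a constant $j>0$, the derivative of $X^5/(4\sqrt{X^2+j})-I$ has the sign of

$$(16-8j)X^4+j(40-23j)X^2+j^2(25-16j).$$

Taking $j=2$ and $j=25/16$ gives

$$\frac{X^5}{4\sqrt{X^2+2}}\le I\le\frac{X^5}{4\sqrt{X^2+25/16}}.\tag{13}$$

Also $I\ge X^5/(5Y)$ and $\Gamma_e=X^5/(3IY)$. It follows that

$$\frac43\sqrt{\frac{X^2+25/16}{X^2+1}}\le\Gamma_e\le\frac53,\qquad w<\frac{\delta X}4,\qquad dh\le\frac{dp}{\rho}=\delta\,dY.\tag{14}$$

Since $\Gamma_e>4/3$, both $p/X^4$ and $\kappa_e:=p^{3/4}/\rho$ increase with $X$. Let $\kappa_\infty$ be the limit of $\kappa_e$. Then (13) gives

$$(1+2/X^2)^{-3/4}\le(\kappa_e/\kappa_\infty)^2<1.\tag{15}$$

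A Newtonian star with constant $\kappa$ is an $n=3$ polytrope. Its mass is $4\omega_3\kappa^2/\sqrt\pi$ at every central pressure, where $\omega_3=2.01824$ (Chandrasekhar 1939). Hence

$$M_{\rm Ch}=\frac{4\omega_3\kappa_\infty^2}{\sqrt\pi}=\omega_3\sqrt{\frac{\delta^3}{4\pi B}}=1.435\,M_\odot.\tag{16}$$

Electron capture begins at $1.90\times10^{10}\,\mathrm{g\,cm^{-3}}$ for $^{16}$O and at $3.90\times10^{10}\,\mathrm{g\,cm^{-3}}$ for $^{12}$C (Shapiro & Teukolsky 1983). Every star that we construct has

$$X\le21,\qquad\text{and hence}\qquad\rho<1.82\times10^{10}\,\mathrm{g\,cm^{-3}},\quad h<0.0055,\quad w<0.0015.\tag{17}$$

## 5. Mass–Radius Analysis

### 5.1. Upper bounds for the three models

**Theorem 1.** *Consider an admissible star with $\rho_c\le2.4\times10^{12}\,\mathrm{g\,cm^{-3}}$, the upper end of the range considered by P26.*

1. *In the exponential model with $0\le\gamma<1$, $M\le M_{\rm Ch}$ for every $\beta>0$.*
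2. *In the quadratic model, $M\le M_{\rm Ch}$ for $\sigma\ge0$, and $M<3.07\,M_\odot$ for every $\sigma$.*
3. *In the $\alpha\mathcal L_m\mathcal T$ model, $M\le M_{\rm Ch}$ for $\alpha\le0$, and $M<2.05\,M_\odot$ for every $\alpha$.*

*Proof.* Apply Lemma 2(a), taking as the $+$ configuration a Newtonian $n=3$ polytrope whose $\kappa$ is the supremum of $\kappa$ in the star. With (15), this gives

$$\frac M{M_{\rm Ch}}\le\sup Q,\qquad Q:=\frac{(P/p)^{3/2}}{(\varepsilon/\rho)^2}.\tag{18}$$

The density restriction implies $w<0.01$.

For $0\le\gamma<1$, and also for $\sigma\ge0$, we have $a\ge b\ge1$. Then $\varepsilon\ge b\rho$ and $Q\le b^{-1/2}\le1$.

For $\sigma<0$, put $v=-\sigma p$, so that $a=1-2v$ and $b=1-v$. The conditions $a>0$, $D>0$ and $\Gamma_e>4/3$ give $v<3/(14+8w)$. The expression for $Q$ increases with $v$ in this range, so

$$Q=\frac{(1-v)^{3/2}}{[1-(2+w)v]^2}\le\Big(\frac{11+8w}{8+5w}\Big)^{3/2}\Big(\frac{14+8w}{8+5w}\Big)^{1/2}\le1.377^{3/2}\sqrt{\tfrac74}<2.138.$$

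For $\alpha\le0$, Eq. (4) gives

$$(P/p)^{3/4}\le1+\tfrac34|t|(1-3w)\le\varepsilon/\rho,$$

so $Q\le1$.

For $\alpha>0$, we have $P/p\le\varepsilon/\rho$, so $Q\le(\varepsilon/\rho)^{-1/2}$. Admissibility requires

$$0<\frac{d\varepsilon}{d\rho}=1-t\,[2-5w(1+\Gamma_e)-4\Gamma_ew^2]\le1-t(2-13.4w).$$

Therefore

$$\frac\varepsilon\rho\ge1-\frac{1-5w}{2-13.4w}>0.4908,$$

and $Q<1.428$. Substitution in (18) completes the proof. ∎

Part 1 is consistent with the integration of P26, because they set $G_b$, rather than $G_bF'(0)$, equal to the measured constant. Their choice of $\beta$ gives $x<10^{-3}$ throughout every star, so their unnormalized function is $F\simeq(1-\gamma)p$. Multiplying both $\varepsilon$ and $P$ by $1-\gamma$ multiplies a GR mass by $(1-\gamma)^{-1/2}$.

Starting from their GR value of $1.40\,M_\odot$, this predicts $1.476$, $1.617$, $1.807$ and $2.087\,M_\odot$ for $\gamma=0.1$, $0.25$, $0.4$ and $0.55$. They tabulate $1.47$, $1.61$, $1.80$ and $2.08\,M_\odot$. The last value thus corresponds to laboratory gravity that is $55\%$ weaker than observed.

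### 5.2. A heavier star in the square-root exponential model

For $\gamma<0$, the calibrated coupling weakens gravity inside dense matter.

**Theorem 2.** *In the exponential model, take $\gamma=-6$ and $\beta=4/p(X{=}21)\simeq1.7\times10^{-28}\,\mathrm{cm^2\,dyn^{-1}}$. Every star with $X_c\le21$ is causal and radially stable. The star with $X_c=21$ has*

$$M>3.3\,M_\odot.$$

*Proof.* Stability is proved in Section 6.3. In these stars $0\le x\le2$. Put $N=e^x+6-3x$. Then

$$a=\frac{e^{-x}N}7,\qquad b=\frac{e^{-x}(e^x+6)}7,\qquad \frac pa\frac{da}{dp}=-\frac{3x(3-x)}{2N}.\tag{19}$$

The function $N$ is convex, and $5.7<9-3\ln3\le N\le e^2$ on $[0,2]$. Hence $a>0$. By (14) and (17),

$$D-\frac w{1+w}\ge\frac{0.6-w}{1+w}-\frac{27}{8\times5.7}>0.597-0.593>0.$$

Equations (5) and (6) now give admissibility and causality.

For the mass, take $X_c=21$ and let $K=\inf P/\varepsilon^2$ over the star. The Newtonian polytrope $P=K\varepsilon^2$ has mass $\sqrt{2\pi}\,K\sqrt{P_c}$. Its $\kappa=K^{1/2}P^{1/4}$ is increasing and is no larger than that of our star. Use this polytrope, with constant $\mathcal G=(1-4h_c)^{-1}$, as the $-$ configuration in Lemma 2(a). Then

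$$\frac M{M_{\rm Ch}}\ge(1-4h_c)^{3/2}\,\frac{\pi\sqrt2}{4\omega_3}\,\frac{K\sqrt{P_c}}{\kappa_\infty^2}.\tag{20}$$

It remains to bound $K$. Since $p/X^4$ increases, $X^2\ge220.5\,x$. Equation (15) then gives

$$\frac{\kappa_e^2}{\kappa_\infty^2}\ge\frac1{1+3/(2X^2)}\ge\frac x{x+0.007}.$$

Also $\varepsilon\le a\rho$, and $\sqrt{P_c}=(2/x)\sqrt{b_c\,p}$ with $b_c=(1+6e^{-2})/7$. Consequently

$$\frac{K\sqrt{P_c}}{\kappa_\infty^2}\ge2\sqrt{b_c}\,\inf_{[0,2]}\frac{A}{N^2},\qquad A(x)=\frac{7e^x(e^x+6)}{x+0.007}.\tag{21}$$

We claim that $A\ge4.3N^2$ on $[0,2]$. The function $A$ is log-convex, so it lies above its tangent lines. The function $N^2$ is convex, so it suffices to compare a tangent line of $A$ with $4.3N^2$ at the ends of an interval. Three intervals are enough. In the table, tangent values are rounded down and values of $4.3N^2$ are rounded up.

| Interval | Point of tangency | Tangent at the endpoints | $4.3N^2$ at the endpoints |
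|---|---|---|---|
| $[0,\,0.6]$ | $0.5$ | $239,\ 160$ | $211,\ 156$ |
| $[0.6,\,1.5]$ | $0.8$ | $157,\ 162$ | $156,\ 154$ |
| $[1.5,\,2]$ | $1.5$ | $218,\ 301$ | $154,\ 235$ |

This proves the claim. Combining (17), (20) and (21),

$$M/M_{\rm Ch}\ge0.9671\times0.5503\times2\times0.5087\times4.3>2.32,$$

so $M>3.3\,M_\odot$. ∎

### 5.3. The mass limit over all couplings

Fix $0<X_0<X_1\le21$, and use the subscripts $0$ and $1$ for matter quantities at these momenta. Let $\mathcal M$ be the supremum of the masses of admissible stars with $X_c\le X_1$, taken over all $F$ such that

$$F(p)=p\qquad\text{for }p\le p_0.\tag{22}$$

Such a coupling leaves every GR star with $\rho_c\le\rho_0$ exactly unchanged. Define

$$\bar h=\delta(Y_1-1),\qquad\Delta=\delta(Y_1-Y_0),\qquad Z=\frac{Y_1-Y_0}{X_0},\qquad M_0=\frac{\sqrt{24}}{\omega_3}M_{\rm Ch}=3.483\,M_\odot.$$

The **reference star** is the Newtonian star with

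$$\varepsilon_*(P)=\min\{\rho(P),\rho_0\},\qquad P_c=p_0+\rho_0\Delta,\tag{23}$$

where $\rho(P)$ is the Chandrasekhar relation. Its radius is finite by the argument of Lemma 1. Denote its mass by $M_*$. Its function $\kappa_*$ is increasing. Its uniform core has $P=P_c-\frac{2\pi}3\rho_0^2r^2$, and so has radius and mass

$$r_*=\sqrt{\frac{3\Delta}{2\pi\rho_0}},\qquad m_*=2\Delta r_*=M_0Z^{3/2}.\tag{24}$$

**Theorem 3.** *The mass limit satisfies*

$$(1-8\bar h)M_*\le\mathcal M\le M_*,\qquad 8\bar h<0.044.\tag{25}$$

*A causal star of mass at least $(1-8\bar h)M_*$ exists for the coupling defined by (22) and*

$$F(p)=p_0+\frac{\rho_0+p_0}2\Big(e^{2[h(p)-h_0]}-1\Big),\qquad p\ge p_0.\tag{26}$$

*This star is radially stable if $Z\ge0.6$. For $Z\ge1/2$,*

$$\Big(Z+\frac1{4\sqrt{1+2/X_0^2}}\Big)^{3/2}\le\frac{M_*}{M_0}\le\sqrt Z\,\Big(\frac12+\sqrt{Z^2-\frac Z4+\frac14}\,\Big).\tag{27}$$

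*Proof.* **Upper bound.** Take any admissible star, and use the reference star as the $+$ configuration. If $X_c\le X_0$, Lemma 2(a) gives $M\le M_*$.

Otherwise let $r_0$ and $m_0$ be the radius and enclosed mass where $X=X_0$. By (7) and (14), $h_c-h_0\le\Delta$, whatever the coupling. Lemma 1 and the monotonicity of $\varepsilon$ give

$$\frac{4\pi}3\rho_0r_0^3\le m_0\le2\Delta r_0.$$

Thus $r_0\le r_*$ and $m_0\le m_*$. At enclosed mass $m_0$, the reference star is therefore still in its core. There its pressure is at least $p_0$ and its radius is at least $r_0$. Below $p_0$ the two stars have the same $\kappa$, so Lemma 2(b) gives $M\le M_*$.

**Lower bound.** The function (26) joins (22) with a continuous first derivative. Equation (2) gives $\varepsilon=\rho_0+P-p_0$ in the core. Hence $dP/d\varepsilon=1$ there, while $dP/d\varepsilon=w\Gamma_e<1$ in the envelope.

Since $d\ln(1+w)/dh=1-1/\Gamma_e<2$, in the core we have

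$$\frac{dP}{dY}=\delta\rho_0\,e^{2(h-h_0)}\,\frac{1+w_0}{1+w}\ge\delta\rho_0.$$

The star with $P_c=p_0+\rho_0\Delta$ therefore has $X_c\le X_1$. It satisfies $\varepsilon(P)\le(1+\Delta)\varepsilon_*(P)$.

Apply Lemma 2(a), taking for the $-$ configuration the density $(1+\Delta)\varepsilon_*$ and the constant $\mathcal G=(1-4\bar h)^{-1}$. The scalings of Section 3 and $\Delta\le\bar h$ give

$$M\ge(1-4\bar h)^{3/2}(1+\Delta)^{-2}M_*\ge(1-8\bar h)M_*.$$

Stability is proved in Section 6.3.

**Closed forms.** A uniform Newtonian sphere of density $\rho_0$ and central pressure $P_c$ has mass $M_0[Z+w_0/(\delta X_0)]^{3/2}$. Lemma 2(a) and (13) give the first inequality in (27).

For the second, put

$$y_*=2\pi r_*^4\rho_0\,\delta X_0=\frac{3m_*^2}{4Z},\qquad\text{so that}\qquad c_0\kappa_\infty y_*^{1/4}=\frac{m_*}{Z}.$$

By (14), the reference star has $y(m_*)<y_*$. If $Z\ge1/2$, Eq. (11) gives $dy/dm<0$ at any point of the envelope where $y=y_*$. Hence $y<y_*$ throughout the envelope. Integrating (11) to the surface gives

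$$0\le\frac{3m_*^2}{4Z}+\frac{m_*}Z(M_*-m_*)-(M_*^2-m_*^2).$$

Solving this quadratic inequality yields (27). ∎

Table 1 evaluates (25) and (27) for $X_1=21$. Every row has $Z\ge0.6$, so each lower bound is realized by a causal, radially stable star. For $X_0=10$, the core radius (24) is about $10^3$ km.

**Table 1.** Mass limit for couplings that agree with GR below $\rho_0$.

| $X_0$ | $\rho_0$ ($\mathrm{g\,cm^{-3}}$) | $Z$ | A stable star exceeds ($M_\odot$) | No admissible star exceeds ($M_\odot$) |
|---|---|---|---|---|
| 4 | $1.26\times10^8$ | 4.225 | 31.3 | 33.2 |
| 8 | $1.00\times10^9$ | 1.620 | 8.49 | 9.19 |
| 10 | $1.96\times10^9$ | 1.097 | 5.19 | 5.79 |
| 12 | $3.39\times10^9$ | 0.749 | 3.31 | 3.89 |
| 13 | $4.31\times10^9$ | 0.614 | 2.66 | 3.25 |

## 6. Stability Analysis

### 6.1. Radial stability criterion

Equation (1) also holds for time-dependent flows. Radial perturbations of an admissible star are therefore exactly those of the GR fluid $(\varepsilon,P)$.

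We use the variational principle of Chandrasekhar (1964), in the form given by Misner et al. (1973, Chapter 26). Write the radial displacement as $e^{\xi/2}\zeta/r^2$, where $\zeta$ is bounded and $\zeta=O(r^3)$ at the center. The squared frequency of a mode has the sign of

$$J=\int_0^R\psi\left\{\frac{\Gamma P}{r^2}\zeta'^2+\left[\frac{4P'}{r^3}-\frac{P'^2}{(\varepsilon+P)r^2}+\frac{8\pi e^\lambda P(\varepsilon+P)}{r^2}\right]\zeta^2\right\}dr.\tag{28}$$

Here primes denote $d/dr$, and

$$\psi=e^{\lambda/2+3[\xi-\xi(0)]/2}=e^{3(h_c-h)}(1-2m/r)^{-1/2}.$$

We call a star **radially stable** if every radial mode has positive squared frequency.

**Lemma 3.** *Let $S=-rP'/P$. An admissible star with $h_c\le0.0055$ is radially stable if there is a constant $k$ such that*

$$(k-4.13)\,S+k\Big(3-\frac k\Gamma\Big)>0\qquad\text{for }0<r<R.\tag{29}$$

*Proof.* By Lemma 1, $\psi\ge1$ and

$$\psi\Big(4+\frac{r|P'|}{\varepsilon+P}\Big)\le\frac{e^{3h_c}}{\sqrt{1-4h_c}}\Big(4+\frac{2h_c}{1-4h_c}\Big)<4.13.$$

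Dropping the last, positive, term of (28) gives

$$J\ge\int_0^R\Big(\frac{\Gamma P}{r^2}\zeta'^2-4.13\,\frac{SP}{r^4}\zeta^2\Big)dr.$$

Completing a square gives $\Gamma\zeta'^2\ge k(\zeta^2)'/r-k^2\zeta^2/(\Gamma r^2)$. Insert this and integrate by parts. The boundary term $kP\zeta^2/r^3$ vanishes at both ends, leaving

$$J\ge\int_0^R\frac{P\zeta^2}{r^4}\Big[(k-4.13)S+k\Big(3-\frac k\Gamma\Big)\Big]dr>0.\qquad∎$$

No derivative of $\Gamma$ enters, so the lemma allows a jump in the sound speed.

### 6.2. Compactness and gravitational redshift

At the surface, (10) and (17) give $M/R<0.011$. The surface redshift $(1-2M/R)^{-1/2}-1$ is therefore below $0.012$. The stars of Theorems 2 and 3 remain weak-field objects despite their masses.

### 6.3. Adiabatic index

The index of the matter alone, $(1+w)\Gamma_e$, exceeds $4/3$ at every density, so it cannot distinguish stable stars from unstable ones. The index in (28) is the effective one of Eq. (6). We now verify (29) with that index.

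**The stars of Theorem 2.** Put $s=3x/N$, so that $b/a=1+s$. By (14),

$$\frac1{\Gamma_e}\le\frac34-\eta,\qquad\eta:=\frac{27}{128\,(X^2+25/16)}.$$

Equations (6) and (19) then give

$$\frac34-\frac1\Gamma\ge\eta+s\Big[\frac{(1+s)(3-x)}2-\frac34\Big].$$

Since $N\le e^2$, we have $s\ge0.4x$. Hence

$$\frac34-\frac1\Gamma\ge\eta+T(x),\qquad T(x)=0.4x\,(0.75+0.1x-0.2x^2).\tag{30}$$

On $[0.1,2]$, the function $T$ is a product of positive concave functions, so its minimum is at an endpoint. Both endpoint values exceed $0.03$.

On $[0,0.1]$ we have $T\ge0.3x$. Equation (13) gives

$$\frac x2\ge\frac{X^2(1+2/X^2)^{-1/4}}{441}\ge\frac{X^2-1/2}{441},$$

so $X^2+25/16\le220.5\,(x+0.01)$. Therefore

$$\eta+T\ge\frac{9.5\times10^{-4}}{x+0.01}+0.3x\ge2\sqrt{2.85\times10^{-4}}-0.003>0.03.$$

Thus $1/\Gamma<0.72$ at every density with $X\le21$. Since $4.13\times0.72<3$, condition (29) holds with $k=4.13$. The entire sequence is radially stable, which completes Theorem 2.

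**The star of Theorem 3.** Take $k=5$. In the core, $\Gamma=(\varepsilon+P)/P>2$, so (29) holds. In the envelope $\Gamma>4/3$, so it suffices to show that $0.87\,S>3.75$.

Put $S_N=\varepsilon m/(rP)$, so that $S=\mathcal GS_N\ge S_N$. In the core, $\varepsilon\le(1+\Delta)\rho_0$ and $m/r^3\le(1+\Delta)m_0/r_0^3$. Integrating (8) across the core gives

$$\rho_0\Delta\le\frac{(1+\Delta)^2}{1-4\bar h}\,\frac{\rho_0m_0}{2r_0}.$$

With $w_0<\delta X_0/4$ and $Z\ge0.6$, this yields

$$S_N(r_0)\ge8Z(1-6\bar h)>4.6.$$

In the envelope,

$$\frac{d\ln S_N}{d\ln r}=\frac{4\pi r^3\varepsilon}m-1+S\Big(1-\frac1{\Gamma_e}\Big)\ge\frac{S_N}4-1.$$

Thus $S_N$ increases outward, and $S>4.6$ throughout the envelope. Condition (29) follows, which completes Theorem 3.

## 7. Conclusions

With Newton's constant fixed at its measured value, the square-root exponential model supports a WD heavier than $3.3\,M_\odot$. This star lies on a causal, radially stable sequence that stays below the electron-capture threshold. The earlier value of $2.08\,M_\odot$ in this model came from a uniform rescaling of gravity. In the density range studied by P26, no choice of parameter allows an admissible star to reach $3.07\,M_\odot$ in the quadratic model, or $2.05\,M_\odot$ in the $\alpha\mathcal L_m\mathcal T$ model.

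Theorem 3 removes the dependence on a chosen functional form. Given the density at which the coupling departs from GR and the largest allowed central density, it fixes the mass limit to within $4.4\%$, and it becomes exact in the Newtonian limit. A departure at $1.96\times10^9\,\mathrm{g\,cm^{-3}}$ gives a limit between $5.19$ and $5.79\,M_\odot$.

These statements concern the gravitational mass, the ideal EoS (12), the choice $\mathcal L_m=p$, and linear radial stability. We do not claim that the ceilings in Theorem 1 or the parameters in Theorem 2 are optimal. Coulomb corrections, pycnonuclear reactions, formation and fits to observed WDs are not treated. Our constructions use $F$ only for $X\le21$. If the exponential model were continued unchanged to nuclear densities, $F'$ would tend to $1/7$ and neutron stars would be strongly affected. Their observations must therefore constrain $F$ separately at higher pressures.

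## References

- Akarsu, Ö., Bouhmadi-López, M., Katırcı, N., Nazari, E., Roshan, M., & Uzun, N. M. 2024, Phys. Rev. D, 109, 104055 (arXiv:2306.11717)
- Chandrasekhar, S. 1931, ApJ, 74, 81
- Chandrasekhar, S. 1939, *An Introduction to the Study of Stellar Structure* (Univ. Chicago Press)
- Chandrasekhar, S. 1964, ApJ, 140, 417
- Das, U., & Mukhopadhyay, B. 2015, JCAP, 05, 045
- Fisher, S. B., & Carlson, E. D. 2019, Phys. Rev. D, 100, 064059
- Haghani, Z., & Harko, T. 2021, Eur. Phys. J. C, 81, 615
- Harko, T., & Lobo, F. S. N. 2010, Eur. Phys. J. C, 70, 373
- Hartle, J. B. 1978, Phys. Rep., 46, 201
- Howell, D. A., et al. 2006, Nature, 443, 308
- Lobato, R. V., Carvalho, G. A., Kelkar, N. G., & Nowakowski, M. 2022, Eur. Phys. J. C, 82, 540
- Misner, C. W., Thorne, K. S., & Wheeler, J. A. 1973, *Gravitation* (Freeman)
- Otoniel, E., Pretel, J. M. Z., Mota, C. E., Flores, C. O. V., Alves, V. B. T., & da Silva, F. M. 2025, arXiv:2507.18745
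- Priyobarta, N., Maurya, S. K., Singh, K. N., & Mishra, B. 2026, arXiv:2602.17403 (P26)
- Rhoades, C. E., & Ruffini, R. 1974, Phys. Rev. Lett., 32, 324
- Scalzo, R. A., et al. 2010, ApJ, 713, 1073
- Shapiro, S. L., & Teukolsky, S. A. 1983, *Black Holes, White Dwarfs, and Neutron Stars* (Wiley)
- Wei, H., & Yu, Z.-X. 2021, arXiv:2103.12696
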